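\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbP}{\mathbb P}
\newcommand{\cM}{\mathscr M}
\newcommand{\cP}{\mathscr P}
\newcommand{\rest}{{\restriction}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pt}{pt}

\begin{document}

\title{The colouring existence theorem at its boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relative to a supercompact cardinal, $\Pr_1(\mu^+,\mu^+,2,(2,\mu))$ can fail
for a regular uncountable $\mu$, and at $\aleph_2$ so can
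$\Pr_1(\aleph_2,\aleph_2,2,(\aleph_1,2))$. This answers questions of Shelah and
gives the exact range of his colouring theorem at double successors of regular
cardinals.
\end{abstract}

\maketitle
\numberwithin{equation}{section}
\setcounter{section}{-1}

\section{Introduction}

\subsection{Background}

The principle $\Pr_1(\lambda,\lambda,\sigma,(\theta_0,\theta_1))$ asks for a
colouring of $[\lambda]^2$ in which each of $\sigma$ colours fills many
rectangles, with lower side of size $<\theta_0$ and upper side of size
$<\theta_1$; see Definition \ref{pr}.

Let $\lambda=\mu^+$ with $\mu$ regular and uncountable. Using the walks of
Todor\v cevi\'c \cite{To87}, Shelah \cite{Sh572} proved
$\Pr_1(\theta^{++},\theta^{++},\theta^{++},\theta)$ for regular $\theta$. In
\cite[Theorem 2.5]{Sh1027} he proved
$\Pr_1(\lambda,\lambda,\lambda,(\theta_0,\theta_1))$ for regular
$\theta_0<\theta_1<\mu$.\footnote{Numbers refer to the version dated June 29,
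2018. The hypothesis is printed there as $\lambda\ge\theta_1^+$. The proof uses
$\lambda>\theta_1^+$, and the theorem is quoted in that form in \cite{Sh1163}.}
Independently, Rinot \cite{Ri14} obtained
$\Pr_1(\lambda,\lambda,\lambda,\theta)$ for every regular $\theta<\mu$.

This leaves the boundary case, where $\theta_0$ or $\theta_1$ equals $\mu$.
Question 0.3(1) of \cite{Sh1027} asks whether
$\Pr_1(\aleph_2,\aleph_2,\sigma,\aleph_1)$ holds for $\sigma=\aleph_2$, or at
least for $\sigma=2$. The corresponding question for inaccessible $\mu$ goes back
to \cite{Sh572}. Both are listed as open in \cite{RZb}. The best results so far
derive $\Pr_1(\lambda,\lambda,\lambda,\mu)$ from any one of these hypotheses:
\begin{itemize}
\item the stick principle at $\lambda$, in particular $2^\mu=\lambda$
(Rinot and Zhang \cite{RZa});
\item a non-reflecting stationary subset of $\lambda$ consisting of ordinals of
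cofinality $<\mu$ (Shelah \cite{Sh1163});
\item $\square(\lambda)$ (Rinot and Zhang \cite{RZb}).
\end{itemize}
By the last result, a failure at $\aleph_2$ makes $\aleph_2$ weakly compact in
$L$.

\subsection{Results}

We show that some additional hypothesis is necessary, even with two colours and
with a single point on one side of the rectangle.

\begin{theorem}\label{main}
Assume that $\mu$ is regular and uncountable, $\lambda>\mu$ is supercompact and
$2^\lambda=\lambda^+$. Then some $({<}\mu)$-directed closed, $\lambda^+$-c.c.\
forcing notion forces that $\lambda=\mu^+$, that $\mu^{<\mu}=\mu$, and the
following.
\begin{enumerate}
\item Every $c:[\lambda]^2\to2$ has a $0$-homogeneous set of size $\lambda$ or a
$\mu$-cover (Definition \ref{cover}). Hence $\Pr_1(\lambda,\lambda,2,(2,\mu))$
fails.
\item If $\mu$ is a successor cardinal, then $\Pr_1(\lambda,\lambda,2,(\mu,2))$
fails as well.
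\end{enumerate}
\end{theorem}

\begin{conclusion}\label{range}
In the model of Theorem \ref{main}, suppose that $\mu=\nu^+$ with $\nu$ regular.
Then for all cardinals $\sigma,\theta_0,\theta_1\in[2,\lambda]$,
\[
\Pr\nolimits_1(\lambda,\lambda,\sigma,(\theta_0,\theta_1))
\quad\Longleftrightarrow\quad \theta_0,\theta_1\le\nu .
\]
\end{conclusion}

The implication from right to left is the ZFC theorem of \cite{Sh572} quoted
above. The other implication follows from Theorem \ref{main} by monotonicity.

A supercompact cardinal is consistent with GCH if it is consistent at all
\cite{Me76}. So, relative to a supercompact cardinal,
$\Pr_1(\aleph_2,\aleph_2,\sigma,\aleph_1)$ is independent of ZFC${}+{}$CH for
$2\le\sigma\le\aleph_2$. An inaccessible $\mu$ stays inaccessible in our model, so
the question from \cite{Sh572} is settled in the same way.

\begin{remark}
Part (2) contrasts with the situation at $\aleph_1$, where Moore's colouring
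\cite{Mo06} gives $\Pr_1(\aleph_1,\aleph_1,2,(\aleph_0,2))$ in ZFC.
\end{remark}

The dichotomy in part (1) lifts the relation
$\omega_1\to(\omega_1,(\omega_1;\mathrm{fin}\,\omega_1))^2$, proved consistent by
Todor\v cevi\'c \cite{To83}. From that line of work we take the ideas of
separating the points of a homogeneous set by elementary submodels and of
amalgamating a condition with a reflected copy of itself. Preserving a collapsed
large cardinal along a countably closed iteration goes back to Laver and Shelah
\cite{LS81}, and the submodels we use are Magidor's \cite{Ma71}. Side conditions
acting on many coordinates at once appear in Mitchell \cite{Mi09} and in Asper\'o
and Mota \cite{AM15}; see Krueger \cite{Kr26} for a recent use in preserving
$\aleph_2$. What is new here is the amalgamation in Theorem \ref{generic}, which
deals with infinitely many colourings at once. The proof of Theorem \ref{main}
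uses only standard facts on forcing and elementary submodels.

\begin{question}
1) Does a weakly compact cardinal suffice for Theorem \ref{main}?

\noindent
2) Can $\Pr_1(\mu^+,\mu^+,2,(\mu,2))$ fail for an inaccessible $\mu$?
\end{question}

We also do not decide the ultrafilter version in
\cite[Question 0.3(2)]{Sh1027}.

\section{Definitions and first observations}

\begin{definition}[{\cite[Definition 1.2]{Sh1027}}]\label{pr}
$\Pr_1(\lambda,\lambda,\sigma,(\theta_0,\theta_1))$ states that some
$c:[\lambda]^2\to\sigma$ has the following property. Let $\gamma<\sigma$. For
$\iota=0,1$ let $\mathbf i_\iota<\theta_\iota$ and let
$\langle\zeta^\iota_{\alpha,i}:\alpha<\lambda,\ i<\mathbf i_\iota\rangle$ be a
one-to-one sequence in $\lambda$, the two ranges being disjoint. Then there are
$\alpha_0<\alpha_1<\lambda$ such that
$c\{\zeta^0_{\alpha_0,i},\zeta^1_{\alpha_1,j}\}=\gamma$ for all $i<\mathbf i_0$
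and $j<\mathbf i_1$. We write $\theta$ for $(\theta,\theta)$.
\end{definition}

The principle becomes weaker when $\sigma$, $\theta_0$ or $\theta_1$ decreases.

\begin{definition}\label{cover}
Let $c:[\lambda]^2\to2$, and let $\chi\ge2$ and $\ell\ge1$ be cardinals.
\begin{enumerate}
\item A \emph{$\chi$-cover} for $c$ is a sequence
$\langle(\xi_i,b_i):i<\lambda\rangle$ such that:
\begin{enumerate}
\item $b_i\subseteq\lambda$, $0<|b_i|<\chi$ and $\xi_i<\min b_i$;
\item if $i<k$, then $\sup b_i<\xi_k$ and $c\{\xi_i,\zeta\}=1$ for some
$\zeta\in b_k$.
\end{enumerate}
\item An \emph{$\ell$-chain} for $c$ is a lexicographically increasing sequence
$\langle\xi_{i,j}:i<\lambda,\ j<\ell\rangle$ in $\lambda$ such that whenever
$i<k$, there is $j<\ell$ with $c\{\xi_{i,j},\xi_{k,0}\}=0$.
\end{enumerate}
\end{definition}

Thus a $1$-chain enumerates a $0$-homogeneous set of size $\lambda$.

\begin{observation}\label{kill}
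Let $\lambda$ be regular and $\chi,\ell<\lambda$. A colouring with a $\chi$-cover
or an $\ell$-chain does not witness $\Pr_1(\lambda,\lambda,2,(\ell^+,\chi))$. Here
$1^+=2$.
\end{observation}

\begin{proof}
Given a cover, thin it out so that $|b_i|$ is constant. With the lower sides
$\{\xi_\alpha\}$ and the upper sides $b_\alpha$, Definition \ref{pr} fails for the
colour $0$. Given a chain, take the lower sides $\{\xi_{2\alpha,j}:j<\ell\}$ and
the upper sides $\{\xi_{2\alpha+1,0}\}$. Then it fails for the colour $1$.
\end{proof}

\begin{hypothesis}\label{hyp}
From now on $\mu$ and $\lambda$ are as in Theorem \ref{main}, and we fix the
following.
\begin{enumerate}
\item $H=H(\lambda^{++})$. For $\varepsilon<\lambda$, the least strongly
inaccessible cardinal above $\varepsilon$ and $\mu$ is denoted by
$\varepsilon^\dagger$. So $\varepsilon^\dagger<\lambda$.
\item $\bar f=\langle f_\alpha:\alpha<\lambda^+\rangle$, where $f_\alpha$ maps
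$\lambda$ onto $\alpha+1$.
\item A pair $(\ell,\chi)$ is \emph{suitable} if it is $(1,\mu)$, or if
$\mu=\ell^+$ and $\chi=2$. In either case each non-empty set of size $<\mu$ can be
written as $\bigcup_{j<\ell}b_j$ with $0<|b_j|<\chi$.
\item $\langle(z_\alpha,\ell_\alpha,\chi_\alpha):\alpha<\lambda^+\rangle$ lists,
each $\lambda^+$ times, all triples $(z,\ell,\chi)$ with $z\in H(\lambda^+)$ and
$(\ell,\chi)$ suitable.
\end{enumerate}
\end{hypothesis}

\begin{definition}
$\cM$ is the set of all $M\prec H$ such that $\lambda,\bar f\in M$, the set
$\delta_M=M\cap\lambda$ is a strongly inaccessible cardinal in $(\mu,\lambda)$,
and the transitive collapse of $M$ is $H(\delta_M^{++})$.
\end{definition}

\begin{claim}\label{models}
Every $x\in H$ belongs to some $M\in\cM$. If $M\in\cM$ and $\delta=\delta_M$,
then:
\begin{enumerate}
\item[(a)] every member of $M$ of size $<\lambda$ is a subset of $M$;
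\item[(b)] every $\delta$-sequence of members of $M$ is an initial segment of a
$\lambda$-sequence belonging to $M$, and so every subset of $M$ of size $<\delta$
belongs to $M$;
\item[(c)] if $X\in M$ and $Y\subseteq X\cap M$, then $Y=Y^*\cap M$ for some
$Y^*\in M$ with $Y^*\subseteq X$;
\item[(d)] $|M|<\delta^\dagger$, and $\varepsilon^\dagger<\delta$ for all
$\varepsilon<\delta$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $j:V\to W$ witness that $\lambda$ is $|H|$-supercompact. Then
$j(x)\in j[H]\in j(\cM)$, which gives the first assertion.

Let $\pi:H(\delta^{++})\to M$ be the inverse of the collapse. It is the identity
on $\delta$, and $\pi(\delta)=\lambda$. For (b), the sequence of preimages belongs
to $H(\delta^{++})$, and we apply $\pi$ to it. For (c), take
$Y^*=\pi(\pi^{-1}[Y])$. Items (a) and (d) follow from elementarity and
$|M|=2^{\delta^+}$.
\end{proof}

\section{The forcing}

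By recursion on $\alpha$ we define a forcing notion $\bbP_\alpha$ for
$\alpha\le\lambda^+$. For $\alpha<\lambda^+$ we also define a $\bbP_\alpha$-name
$\dot c_\alpha$, a set $T_\alpha$ of \emph{points}, and a family
$I_\alpha\subseteq\cP(T_\alpha)$. A point is a pair $u=(\hgt(u),g(u))$, where
$\hgt(u)<\lambda$ is its height. For a set $X$ of points let
$X^{<\varepsilon}=\{u\in X:\hgt(u)<\varepsilon\}$.

Conditions will be sets of atoms of four kinds. Collapse atoms make $\lambda$ the
successor of $\mu$. The brackets at coordinate $\beta$ approximate an
$\ell_\beta$-chain for $\dot c_\beta$. Guards and clauses are the side conditions.

\begin{definition}\label{forcing}
Let $\alpha\le\lambda^+$, and assume that the objects with index $<\alpha$ are
defined.

\noindent
1) The \emph{atoms} for $\bbP_\alpha$ are as follows, the four kinds being
regarded as disjoint.
\begin{itemize}
\item A \emph{collapse atom} is a triple $(\varepsilon,i,\rho)$ with
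$\rho<\varepsilon<\lambda$ and $i<\mu$.
\item A \emph{guard} is a triple $(\beta,\varepsilon,J)$ with $\beta<\alpha$,
$\varepsilon<\lambda$ and $J\subseteq\cP(T_\beta^{<\varepsilon})$.
\item A \emph{clause} is a triple $(\beta,\varepsilon,X)$ with $\beta<\alpha$,
$\varepsilon<\lambda$ and $X\in I_\beta$.
\item A \emph{bracket} is a pair $(\beta,\bar u)$, where $\beta<\alpha$ and
$\bar u=\langle u_j:j\le\ell_\beta\rangle$ is a sequence in $T_\beta$ with
strictly increasing heights. Its \emph{start} is $\hgt(u_0)$ and its
\emph{interval} is $[\hgt(u_0),\hgt(u_{\ell_\beta})]$.
\end{itemize}
The \emph{height} of an atom is $\varepsilon$ in the first three cases, and
$\hgt(u_{\ell_\beta})$ in the last. In the last three cases $\beta$ is its
\emph{coordinate}, and we say that the atom is \emph{at} $\beta$.

\smallskip\noindent
2) Let $p$ be a set of atoms. It is \emph{thin} if for each $\varepsilon<\lambda$
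it has fewer than $\varepsilon^\dagger$ atoms of height $\varepsilon$. Its
\emph{stem} consists of its atoms other than clauses. The set $p\rest\beta$
consists of its collapse atoms and its atoms with coordinate $<\beta$.

\smallskip\noindent
3) The set $p$ \emph{obeys} a clause $(\beta,\varepsilon,X)$ if:
\begin{itemize}
\item $X^{<\eta}\in J$ for each guard $(\beta,\eta,J)\in p$ with
$\eta>\varepsilon$;
\item $u_j\notin X$ for each bracket $(\beta,\bar u)\in p$ and each $j$ with
$\hgt(u_j)>\varepsilon$.
\end{itemize}

\noindent
4) The set $p$ is a \emph{precondition} if:
\begin{enumerate}
\item[(P1)] $p$ is thin, it has fewer than $\mu$ collapse atoms and brackets, and
its guards have fewer than $\mu$ different heights;
\item[(P2)] its collapse atoms form a partial function
$(\varepsilon,i)\mapsto\rho$, and its guards form a partial function
$(\beta,\varepsilon)\mapsto J$;
\item[(P3)] for each bracket $(\beta,\bar u)\in p$ we have $g(u_j)\subseteq p$ for
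all $j\le\ell_\beta$, and its interval neither meets the interval of another
bracket of $p$ at $\beta$ nor contains the height of a guard of $p$ at $\beta$;
\item[(P4)] $p$ obeys all its clauses.
\end{enumerate}

\noindent
5) Let $(\beta,\bar u)$ be a bracket and let $\zeta<\lambda$ be above its
interval. The set $p$ \emph{settles} $(\beta,\bar u,\zeta)$ if there are
$j<\ell_\beta$ and $r\in\bbP_\beta$ with $r\subseteq p$ and
$r\Vdash_{\bbP_\beta}\dot c_\beta\{\hgt(u_j),\zeta\}=0$.

\smallskip\noindent
6) $\bbP_\alpha$ is the set of preconditions $p$ such that:
\begin{enumerate}
\item[(P5)] if $(\beta,\bar u),(\beta,\bar v)\in p$ are brackets and
$\hgt(u_0)<\hgt(v_0)$, then $p$ settles $(\beta,\bar u,\hgt(v_0))$.
\end{enumerate}
A condition $q$ extends $p$ if $q\supseteq p$.
\end{definition}

\begin{definition}\label{points}
Let $\alpha<\lambda^+$, and assume that $\bbP_\alpha$ is defined.

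\noindent
1) $\dot c_\alpha$ is a nice $\bbP_\alpha$-name for the following colouring. If
$z_\alpha$ is a $\bbP_\alpha$-name whose value is a function $[\lambda]^2\to2$
with no $\chi_\alpha$-cover in the extension by $\bbP_\alpha$, take that function.
Otherwise take the constant function $0$. In both cases $\dot c_\alpha$ is forced
to have no $\chi_\alpha$-cover.

\smallskip\noindent
2) $\cM_\alpha=\{M\in\cM:w_\alpha\in M\}$, where
\[
w_\alpha=\bigl(\langle\bbP_\beta,\dot c_\beta:\beta\le\alpha\rangle,\
\langle T_\beta,I_\beta,\ell_\beta:\beta<\alpha\rangle\bigr).
\]

\noindent
3) For $K\in\cM_\alpha$ let $g_\alpha(K)$ be the set of guards
\[
\bigl(\beta,\ \delta_K,\ \{X^{<\delta_K}:X\in I_\beta\cap K\}\bigr)
\qquad(\beta\in K\cap\alpha).
\]
Let $\pt_\alpha(K)=(\delta_K,g_\alpha(K))$ and
$T_\alpha=\{\pt_\alpha(K):K\in\cM_\alpha\}$.

\smallskip\noindent
4) A set $X\subseteq T_\alpha$ is in $I_\alpha$ if there is $x\in H$, called a
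\emph{witness} for $X$, such that $\pt_\alpha(K)\notin X$ whenever
$x\in K\in\cM_\alpha$.
\end{definition}

If $M\in\cM_\alpha$ and $\beta\in M\cap\alpha$, then $M\in\cM_\beta$. Also
$K\cap\alpha=\alpha\cap f_\alpha[\delta_K]$ for $K\in\cM_\alpha$. Hence for
$u\in T_\alpha$,
\begin{equation}\label{guards}
g(u)\text{ has a guard of height }\hgt(u)\text{ at every }
\beta\in\alpha\cap f_\alpha[\hgt(u)].
\end{equation}

\begin{claim}\label{basic}
\begin{enumerate}
\item $|T_\alpha^{<\varepsilon+1}|<\varepsilon^\dagger$ for $\alpha<\lambda^+$ and
$\varepsilon<\lambda$. Consequently $\bbP_\alpha\subseteq H(\lambda^+)$ and
$w_\alpha\in H$, and $\bbP_{\lambda^+}=\bigcup_{\alpha<\lambda^+}\bbP_\alpha$.
\item If $\beta<\alpha$ and $p\in\bbP_\alpha$, then $p\rest\beta\in\bbP_\beta$,
and $r\cup p\in\bbP_\alpha$ whenever $p\rest\beta\subseteq r\in\bbP_\beta$. So
$\bbP_\beta$ is a complete subforcing of $\bbP_\alpha$.
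\item The union of a directed family of fewer than $\mu$ conditions is a
condition. The same holds for preconditions.
\item $\bbP_\alpha$ satisfies the $\lambda^+$-c.c.\ for all $\alpha\le\lambda^+$.
\end{enumerate}
\end{claim}

\begin{proof}
1) We use induction on $\varepsilon$, for all $\alpha$ together. A point of
$T_\alpha$ of height $\varepsilon$ is determined by choosing a subset of
$\cP(T_\beta^{<\varepsilon})$ for each $\beta\in\alpha\cap f_\alpha[\varepsilon]$.
By the induction hypothesis $|T_\beta^{<\varepsilon}|<\varepsilon^\dagger$. As
$\varepsilon^\dagger$ is inaccessible, there are fewer than $\varepsilon^\dagger$
choices. So $|T_\alpha|\le\lambda$, and by induction on $\alpha$ all points and
atoms lie in $H(\lambda^+)$. The rest follows because conditions have size
$\le\lambda$ and $2^\lambda=\lambda^+$.

2), 3) The demands $g(u_j)\subseteq p$ and ``$p$ settles $(\beta,\bar u,\zeta)$''
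persist when $p$ grows, and they involve only $p\rest\beta$. The other demands in
(P2)--(P4) concern two collapse atoms, or two atoms with the same coordinate.
Finally, (P1) is preserved by unions of fewer than $\mu$ sets.

4) Let $p_i\in\bbP_\alpha$ for $i<\lambda^+$. We may assume that one
$\varepsilon<\lambda$ is above the heights of all atoms in all their stems. Let
$\Gamma_i$ be the set of coordinates of the atoms of $p_i$ of height
$<\varepsilon$, so $|\Gamma_i|<\lambda$. As $\lambda^{<\lambda}=\lambda$, we may
assume that the $\Gamma_i$ form a $\Delta$-system with root $\Gamma$. By (1) we
may also assume that all $p_i$ have the same collapse atoms, and the same guards
and brackets at coordinates in $\Gamma$.

Let $i\ne k$. If a guard or bracket of $p_i$ has the same coordinate as an atom of
$p_k$ of height $<\varepsilon$, then it belongs to $p_k$, and symmetrically.
Clauses of height $\ge\varepsilon$ are obeyed vacuously. So $p_i\cup p_k$ is a
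condition.
\end{proof}

Note also that the union of two compatible conditions is a precondition.

\begin{definition}
For $M\in\cM_\alpha$, let $m_\alpha(M)$ consist of $g_\alpha(M)$ and of all
clauses
\[
(\beta,\max\{\varepsilon,\delta_M\},X)
\]
such that $(\beta,\varepsilon,X)\in\Pi$ for some thin set $\Pi\in M$ of clauses
for $\bbP_\alpha$.
\end{definition}

In particular $(\beta,\delta_M,X)\in m_\alpha(M)$ for $\beta\in M\cap\alpha$ and
$X\in I_\beta\cap M$. Also $m_\beta(M)\subseteq m_\alpha(M)$ for
$\beta\in M\cap\alpha$.

\begin{claim}\label{master}
Let $M\in\cM_\alpha$ and $\delta=\delta_M$.
\begin{enumerate}
\item An atom for $\bbP_\alpha$ other than a clause belongs to $M$ if and only if
its height is $<\delta$ and its coordinate, if it has one, is in $M$. If
$\Pi\in M$ is thin, then its members of height $<\delta$ are in $M$.
\item If $p\in\bbP_\alpha\cap M$, then $p\cup m_\alpha(M)\in\bbP_\alpha$.
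\item Let $m_\alpha(M)\subseteq q\in\bbP_\alpha$, and let $s$ be the intersection
of the stem of $q$ with $M$. Then:
\begin{enumerate}
\item $s\in M$;
\item a bracket of $q$ with coordinate in $M$ is in $s$ or has start $>\delta$;
\item if $\Pi\in M$ is a thin set of clauses for $\bbP_\alpha$, all obeyed by $s$,
then $q\cup\Pi\in\bbP_\alpha$.
\end{enumerate}
\end{enumerate}
\end{claim}

\begin{proof}
1) Fix a height $<\delta$ and a coordinate in $M$. The guards and brackets with
that height and coordinate form a member of $M$, of size $<\lambda$ by
\ref{basic}(1). The same holds for the collapse atoms of that height, and for the
members of $\Pi$ of that height. Now apply \ref{models}(a).

2) The set $m_\alpha(M)$ is thin, because $|M|<\delta^\dagger$ and it has no atoms
of height $<\delta$. The stem of $p$ is a subset of $M$, so its heights are below
$\delta$. Thus we need only check that the guards in $g_\alpha(M)$ obey each
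clause $(\beta,\varepsilon,X)\in p$ with $\varepsilon<\delta$. By (1) we have
$X\in M$, so this holds by the definition of $g_\alpha(M)$.

3) The heights in $s$ are bounded below $\delta$. So $|s|<\delta$ by thinness and
\ref{models}(d), which gives (a). Item (b) follows from (1) and (P3), since $q$
has a guard of height $\delta$ at every $\beta\in M\cap\alpha$.

For (c), let $(\beta,\varepsilon,X)\in\Pi$. If $\varepsilon\ge\delta$, this clause
is in $m_\alpha(M)$, so $q$ obeys it. If $\varepsilon<\delta$, then
$\beta,X\in M$. The guards and brackets of $q$ at $\beta$ of height $<\delta$ are
in $s$, so they obey it. The guard of height $\delta$ is the one in $g_\alpha(M)$
by (P2), so it obeys it too. The remaining guards and brackets at $\beta$ lie
wholly above $\delta$, and they obey $(\beta,\delta,X)\in m_\alpha(M)$.
\end{proof}

\section{Preserving $\lambda$, and the failure of the colouring}

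Recall that $q$ is \emph{$(M,\bbP)$-generic} if $D\cap M$ is predense below $q$
for every dense open $D\subseteq\bbP$ in $M$. If $G\ni q$ is generic, then
$M[G]\prec H[G]$, $M[G]\cap\lambda=\delta_M$, and every subset of $\bbP$ in $M$
which meets $G$ meets $G\cap M$. We shall prove the following for all
$\alpha<\lambda^+$:
\begin{enumerate}
\item[$\circledast_\alpha$] for every $M\in\cM_\alpha$, the condition
$m_\alpha(M)$ is $(M,\bbP_\alpha)$-generic.
\end{enumerate}

Here is the plan. Given $q\supseteq m_\alpha(M)$, we reflect it to a condition
$p\in M$ such that $q\cup p$ is a precondition. Only (P5) is missing, for brackets
of $p$ paired with brackets of $q$ above $\delta_M$. There may be infinitely many
such pairs, at infinitely many coordinates, and an extension of $q$ which settles
one of them might spoil another.

We therefore treat the brackets of $p$ from the bottom up. Clauses will ensure
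that their heights are closure points of a chain of models containing the
successive extensions of $q$. One height of a bracket is used to obtain the colour
$0$, by \ref{tools}(4). The next height is used to keep the extension of $q$ in a
small model of the chain, by \ref{tools}(3). Guards keep the relevant brackets at
larger coordinates from starting in the interval concerned, and smaller
coordinates are handled by induction.

Below, an \emph{ordinal name} is a name for an ordinal $<\lambda$. Given $M$, a
\emph{reduct} of $q\in\bbP_\beta$ is a condition $r\in\bbP_\beta\cap M$ all of
whose extensions in $\bbP_\beta\cap M$ are compatible with $q$.

\begin{claim}\label{tools}
Assume $\circledast_\beta$. Let $M\in\cM_\beta$ and $\delta=\delta_M$. All
conditions and names below are for $\bbP_\beta$.
\begin{enumerate}
\item $\bbP_\beta$ forces that $\lambda$ is regular.
\item If $m_\beta(M)\subseteq q$, $t\in M$ and $t\subseteq q$, then $q$ has a
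reduct including $t$.
\item Let $O$ be a set of extensions of $m_\beta(M)$. There are an ordinal name
$\tau\in M$ and a sequence $\langle q_i:i<\delta\rangle$ with the following
property. If $\eta<\delta$, and $p\in M$ forces $\tau<\eta$ and is compatible with
a member of $O$, then $p$ is compatible with some $q_i\in O$ with $i<\eta$.
\item Let $m_\beta(M)\subseteq q$, and let $b\subseteq\lambda\setminus\delta$ with
$0<|b|<\chi_\beta$. There is an ordinal name $\tau\in M$ with the following
property. If $\xi<\delta$, and $p\in M$ forces $\tau<\xi$ and is compatible with
$q$, then some common extension of $p$ and $q$ forces
$\dot c_\beta\{\xi,\zeta\}=0$ for all $\zeta\in b$.
\end{enumerate}
\end{claim}

\begin{proof}
1) Given $p$ and a name for a function from some $\varepsilon<\lambda$ to
$\lambda$, take $K\in\cM_\beta$ containing $p$, $\varepsilon$ and the name. Then
$p\cup m_\beta(K)$ is a condition, and it forces the range to be included in
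$\delta_K$.

2) Let $Y$ be the set of conditions in $M$ incompatible with $q$, and take $Y^*$
by \ref{models}(c). If $q$ has no reduct, then $Y$ is dense in $\bbP_\beta\cap M$,
so $Y^*$ is dense in $\bbP_\beta$ by elementarity. By $\circledast_\beta$, $q$ is
then compatible with a member of $Y^*\cap M=Y$, a contradiction. So $q$ has a
reduct $r$. Some condition includes $r\cup t$, hence some condition in $M$ does,
and that condition is a reduct too.

3) Let $D$ be the set of conditions in $M$ which are reducts of some member of
$O$, or are incompatible with all members of $O$. By (2), $D$ is dense in
$\bbP_\beta\cap M$. So the set $D^*$ given by \ref{models}(c) is dense in
$\bbP_\beta$. By \ref{basic}(4), $M$ contains a list
$\langle r_i:i<\lambda\rangle$, possibly with repetitions, of a maximal antichain
included in $D^*$. Note that $r_i\in D$ for $i<\delta$. Let $\tau\in M$ name the
least $i$ such that $r_i$ is in the generic filter. For $i<\delta$ let $q_i$ be a
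member of $O$ of which $r_i$ is a reduct if there is one, and $\emptyset$
otherwise.

Let $p$ and $\eta$ be as in the statement. By (2), $p$ has an extension $p'$ which
is a reduct of a member of $O$. As $p'\Vdash\tau<\eta$, there is $i<\eta$ such
that $p'$ and $r_i$ have a common extension $p''$, which we take in $M$. Now
$p''$, and hence $r_i$, is compatible with a member of $O$. So $r_i$ is a reduct
of $q_i\in O$. Therefore $p''$, and hence $p$, is compatible with $q_i$.

4) Let $Y$ be the set of pairs $(\xi,r)\in\delta\times(\bbP_\beta\cap M)$ such
that no common extension of $r$ and $q$ forces
$(\forall\zeta\in b)\ \dot c_\beta\{\xi,\zeta\}=0$. Take
$Y^*\subseteq\lambda\times\bbP_\beta$ by \ref{models}(c). In $M$ there is a name
for
\[
Z=\{\xi<\lambda:(\exists r\in G)\ (\xi,r)\in Y^*\},
\]
where $G$ is the generic filter. Let $\tau\in M$ name $\sup Z$ if $Z$ is bounded
in $\lambda$, and $0$ otherwise.

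Let $G\ni q$ be generic and let $c=\dot c_\beta[G]$. We show that $Z$ is bounded.
If $\xi\in Z\cap\delta$, then by $\circledast_\beta$ there is $r\in G\cap M$ with
$(\xi,r)\in Y$. Hence $c\{\xi,\zeta\}=1$ for some $\zeta\in b$. So for every
$\eta<\delta$, the set $b$ witnesses the following statement in $H[G]$:
\begin{quote}
there is $b'\subseteq\lambda\setminus\eta$ with $0<|b'|<\chi_\beta$ such that each
$\xi\in Z\cap\eta$ has $c\{\xi,\zeta\}=1$ for some $\zeta\in b'$.
\end{quote}
As $Z,c\in M[G]\prec H[G]$ and $M[G]\cap\lambda=\delta$, the statement holds for
every $\eta<\lambda$. Suppose that $Z$ is unbounded. Using (1), choose recursively
for $i<\lambda$ an ordinal $\xi_i\in Z$ above $\sup b_k$ for all $k<i$, and a
witness $b_i$ for $\eta=\xi_i+1$. This gives a $\chi_\beta$-cover for $c$,
contrary to \ref{points}(1).

Finally, let $p$ and $\xi$ be as in the statement, and take $G$ containing $p$ and
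$q$. Then $\sup Z<\xi$, so $\xi\notin Z$. Hence $(\xi,p)\notin Y$, as required.
\end{proof}

\begin{claim}\label{promise}
Assume $\circledast_\beta$ for all $\beta<\alpha$. Let $M\in\cM_\alpha$ and
$h<\delta_M$. Let $\bar x=\langle x_\varepsilon:\varepsilon<\lambda\rangle\in M$
be a sequence of sets of size $<\lambda$, and put
$x_{<\eta}=\bigcup_{\varepsilon<\eta}x_\varepsilon$. Then there is a thin set
$\Pi\in M$ of clauses for $\bbP_\alpha$, all of height $\ge h$, such that:
\begin{enumerate}
\item[$(*)$] Suppose that $\beta<\alpha$ and
$\Pi\rest(\beta+1)\subseteq p\in\bbP_\alpha$. Suppose that $\eta>h$ is the height
of a point in a bracket of $p$ at $\beta$, and that $\beta\in f_\alpha[\eta]$.
Then $x_{<\eta}\cap\lambda\subseteq\eta$, and $p\rest\beta\Vdash\tau<\eta$ for
every ordinal $\bbP_\beta$-name $\tau\in x_{<\eta}$.
\end{enumerate}
\end{claim}

\begin{proof}
The demands on $\Pi$ are first order over $H$ in the parameters
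$w_\alpha,f_\alpha,\bar x,h,\mu$. (They do not mention $\cM$.) So it suffices to
find such a $\Pi$ in $H$.

For $\beta<\alpha$ let
\[
X_\beta=T_\beta\setminus\{\pt_\beta(K):\bar x\in K\in\cM_\beta\}.
\]
Then $X_\beta\in I_\beta$, with witness $\bar x$. For
$u\in T_\beta\setminus X_\beta$ choose $K_{\beta,u}\in\cM_\beta$ containing
$\bar x$ with $\pt_\beta(K_{\beta,u})=u$. Let $\Pi$ consist of:
\begin{enumerate}
\item[(i)] the clauses $(\beta,\max\{i,h\},X_\beta)$, for $i<\lambda$ and
$\beta=f_\alpha(i)<\alpha$;
\item[(ii)] the clauses of $m_\beta(K_{\beta,u})$, for $\beta<\alpha$ and
$u\in T_\beta\setminus X_\beta$ with $\hgt(u)>h$ and $\beta\in f_\alpha[\hgt(u)]$.
\end{enumerate}
A clause of height $\varepsilon$ in (ii) comes from a pair $(\beta,u)$ with
$\hgt(u)\le\varepsilon$ and $\beta\in f_\alpha[\varepsilon]$. By \ref{basic}(1)
there are fewer than $\varepsilon^\dagger$ such pairs, and each contributes a thin
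set. So $\Pi$ is thin, and in particular $\Pi\in H$.

Let $p,\beta,\eta$ be as in $(*)$, and let $u$ be the point in question. By (i),
$u\notin X_\beta$. Put $K=K_{\beta,u}$, so that $\delta_K=\eta$. By (P3) we have
$g_\beta(K)=g(u)\subseteq p$. Together with (ii) this gives
$m_\beta(K)\subseteq p\rest\beta$. Since $\bar x\in K$, we have
$x_{<\eta}\subseteq K$ by \ref{models}(a). The first conclusion follows, and the
second follows from $\circledast_\beta$ applied to $K$.
\end{proof}

\begin{theorem}\label{generic}
$\circledast_\alpha$ holds for every $\alpha<\lambda^+$.
\end{theorem}

\begin{proof}
We use induction on $\alpha$. Fix $M\in\cM_\alpha$ and put $\delta=\delta_M$. Let
$D\in M$ be dense open in $\bbP_\alpha$, and let $q_*\in D$ extend $m_\alpha(M)$.
It suffices to find $p_*\in D\cap M$ compatible with $q_*$. Call a bracket
\emph{upper} if its coordinate is in $M$ and its start is $>\delta$.

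\medskip\noindent
\underline{Stage A}: The reflected condition.

Let $\Theta$ be a large enough regular cardinal. Choose an increasing continuous
chain $\langle N_\varepsilon:\varepsilon<\delta\rangle$ of elementary submodels of
$H(\Theta)$, each of size $<\delta$, such that
\[
q_*,M,H,w_\alpha,\bar f,\mu\in N_0,\qquad
\varepsilon\subseteq N_\varepsilon,\qquad
[N_\varepsilon]^{<\mu}\subseteq N_{\varepsilon+1}.
\]
If $\eta<\delta$ is the height of a point, then $\eta$ is inaccessible and above
$\mu$. So a set of size $<\mu$ belongs to $N_\eta$ if and only if it is a subset
of $N_\eta$. We use this freely.

By \ref{models}(b) there is
$\bar x=\langle x_\varepsilon:\varepsilon<\lambda\rangle\in M$ with
$x_\varepsilon=N_\varepsilon\cap M$ for $\varepsilon<\delta$. By elementarity
every $x_\varepsilon$ has size $<\lambda$. Let $s$ be the intersection of the stem
of $q_*$ with $M$, and let $\Sigma$ be the set of coordinates of the upper
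brackets of $q_*$. Then $s,\Sigma\in M$. Choose $h<\delta$ above all heights in
$s$ and such that $\Sigma\subseteq f_\alpha[h]$. Let $\Pi\in M$ be given by Claim
\ref{promise} for $\bar x$ and $h$.

Next we copy the relevant clauses of $q_*$ into $M$. Let
$(\beta,\varepsilon,X)\in q_*$ be a clause with $\beta\in M$ and
$\varepsilon<\delta$. The guard of $g_\alpha(M)$ at $\beta$ obeys it, so we can
choose $X'\in I_\beta\cap M$ with $(X')^{<\delta}=X^{<\delta}$. For
$\varepsilon<\delta$ let $\Pi'_\varepsilon$ be the set of the resulting clauses
$(\beta,\varepsilon,X')$. It has size $<\varepsilon^\dagger<\delta$, so it belongs
to $M$. By \ref{models}(b), extend this sequence to
$\langle\Pi'_\varepsilon:\varepsilon<\lambda\rangle\in M$. By elementarity, each
$\Pi'_\varepsilon$ is a set of fewer than $\varepsilon^\dagger$ clauses for
$\bbP_\alpha$ of height $\varepsilon$. So
$\Pi'=\bigcup_{\varepsilon<\lambda}\Pi'_\varepsilon\in M$ is thin. By
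construction,
\begin{equation}\label{copy}
\begin{gathered}
\text{a set of guards and brackets included in $M$ obeys $\Pi'$}\\
\text{if and only if it obeys all clauses of $q_*$.}
\end{gathered}
\end{equation}

Thus $s$ obeys $\Pi'$, and it obeys $\Pi$ vacuously. By \ref{master}(3)(c),
$q_*\cup\Pi\cup\Pi'$ is a condition. It belongs to $D$, and by \ref{master}(3)(b)
it has the two properties below. By elementarity there is $p_*\in D\cap M$ with
the same properties:
\begin{itemize}
\item $s\cup\Pi\cup\Pi'\subseteq p_*$;
\item every bracket of $p_*\setminus s$ with coordinate in $\Sigma$ has start
$>h$.
\end{itemize}

We check that $q_*\cup p_*$ is a precondition. (P1) is clear. The stem of $p_*$ is
a subset of $M$. An atom in the stem of $q_*$ which is a collapse atom or has its
coordinate in $M$ either belongs to $s\subseteq p_*$ or lies wholly at or above
$\delta$. This gives (P2) and (P3). By \eqref{copy}, $p_*$ obeys the clauses of
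$q_*$. By \ref{master}(3)(c), applied to the set of clauses of $p_*$, the
condition $q_*$ obeys those clauses. This gives (P4).

\medskip\noindent
\underline{Stage B}: Good pairs.

Let $q$ and $p$ be conditions with $p\in M$. A \emph{task} of $(q,p)$ is a bracket
$(\beta,\bar u)\in p$ such that for the start $\zeta$ of some upper bracket of $q$
at $\beta$, the condition $q$ does not settle $(\beta,\bar u,\zeta)$.

For $\gamma\in M\cap(\alpha+1)$, call $(q,p)$ \emph{$\gamma$-good} if:
\begin{enumerate}
\item[(G1)] $m_\gamma(M)\subseteq q\in\bbP_\gamma$ and
$\Pi\rest\gamma\subseteq p\in\bbP_\gamma\cap M$;
\item[(G2)] $q\cup p$ is a precondition;
\item[(G3)] every bracket in $q\cap M$ belongs to $p$;
\item[(G4)] if a task of $(q,p)$ has coordinate $\beta$ and start $\xi$, then
$\xi>h$, $\beta\in f_\alpha[\xi]$ and $q\in N_\xi$.
\end{enumerate}
Pairs are ordered by inclusion in both components. We need three facts.

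\smallskip\noindent
$(*)_1$ \emph{The pair $(q_*,p_*)$ is $\alpha$-good.}

Only (G4) remains to be checked. A task has its coordinate in $\Sigma$, and it is
not in $s$ because $q_*$ satisfies (P5). So its start is $>h$. Moreover
$\Sigma\subseteq f_\alpha[h]$ and $q_*\in N_0$.

\smallskip\noindent
$(*)_2$ \emph{If $(q,p)$ is $\gamma$-good and has no tasks, then
$q\cup p\in\bbP_\gamma$.}

We must check (P5) for a bracket in $p\setminus q$ and a bracket in $q\setminus p$
with the same coordinate. That coordinate is in $M$. By (G3) and
\ref{master}(3)(b), the second bracket is upper. As the first is not a task, $q$
settles the required triple.

\smallskip\noindent
$(*)_3$ \emph{Let $(q,p)$ be the union of an increasing sequence of $\gamma$-good
pairs $(q_i,p_i)$, of limit length $<\mu$. Then each task of $(q,p)$ is a task of
$(q_i,p_i)$ for all large enough $i$, and $(q,p)$ is $\gamma$-good.}

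The two brackets involved in a task appear at some stage, and a triple not settled
by $q$ is not settled by any $q_i$. This proves the first assertion. Items
(G1)--(G3) follow from \ref{basic}(3) and \ref{models}(b). If a task of $(q,p)$
has coordinate $\beta$ and start $\xi$, then by the first assertion $\xi>h$,
$\beta\in f_\alpha[\xi]$, and $q_i\in N_\xi$ for all large enough $i$. Hence
$q\in N_\xi$.

\smallskip
In the remaining stages we prove, by induction on $\gamma\in M\cap(\alpha+1)$:
\begin{enumerate}
\item[$\boxplus_\gamma$] the two members of every $\gamma$-good pair are
compatible.
\end{enumerate}
By $(*)_1$, the case $\gamma=\alpha$ proves the theorem. So fix $\gamma$, and
assume $\boxplus_\beta$ for all $\beta\in M\cap\gamma$.

\medskip\noindent
\underline{Stage C}: Removing the lowest task. In this stage we prove:

\smallskip\noindent
$(*)_4$ \emph{Let $(q,p)$ be $\gamma$-good, and let $\xi$ be the least start of a
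task of $(q,p)$. Then $(q,p)$ has a $\gamma$-good extension all of whose tasks
have start $>\xi$.}

\smallskip
Let $(\beta,\bar u)$ be a task with start $\xi$. Put $\ell=\ell_\beta$, and
$\xi_j=\hgt(u_j)$ for $j\le\ell$, so $\xi_0=\xi$. By (G1) and (G4), statement
$(*)$ of Claim \ref{promise} applies to each $\xi_j$. Since
$x_{<\xi_j}=N_{\xi_j}\cap M$, it gives $N_{\xi_j}\cap\delta=\xi_j$ and
\begin{equation}\label{bound}
p\rest\beta\Vdash\tau<\xi_j\quad
\text{for every ordinal $\bbP_\beta$-name }\tau\in N_{\xi_j}\cap M.
\end{equation}
We also have
\begin{equation}\label{index}
\beta'\in f_{\beta''}[\xi_j]\quad
\text{whenever }\beta'\le\beta''\le\alpha\text{ and }
\beta',\beta''\in N_{\xi_j}\cap M,
\end{equation}
because the least $i$ with $f_{\beta''}(i)=\beta'$ lies in
$N_{\xi_j}\cap M\cap\lambda=\xi_j$.

Let $b$ be the set of starts of the upper brackets of $q$ at $\beta$. By
\ref{hyp}(3), write $b=\bigcup_{j<\ell}b_j$ with $0<|b_j|<\chi_\beta$. As
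$q\in N_\xi$, all brackets of $q$ are in $N_\xi$. Hence $\beta$, $q\rest\beta$ and
each $b_j$ belong to $N_\xi$. The tasks of $(q\rest\beta,p\rest\beta)$ are tasks
of $(q,p)$, so their starts are $\ge\xi$. It follows that
$(q\rest\beta,p\rest\beta)$ is $\beta$-good.

We construct an increasing continuous sequence
$\langle(q_j,p_j):j\le\ell\rangle$ of $\beta$-good pairs, beginning with
$(q\rest\beta,p\rest\beta)$, such that:
\begin{enumerate}
\item[(a)] $q_j\in N_{\xi_j}$;
\item[(b)] $q_{j+1}$ forces $\dot c_\beta\{\xi_j,\zeta\}=0$ for all
$\zeta\in b_j$;
\item[(c)] every task of $(q_{j+1},p_{j+1})$ has start $\ge\xi_{j+1}$.
\end{enumerate}
At limit stages we take unions, using $(*)_3$ and the closure of $N_{\xi_j}$.

Suppose that $(q_j,p_j)$ is given, with $j<\ell$, and put $\eta=\xi_{j+1}$. By
$\boxplus_\beta$, the conditions $q_j$ and $p_j$ are compatible. Apply
\ref{tools}(4) to $q_j$ and $b_j$. By elementarity the resulting name $\tau\in M$
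can be taken in $N_{\xi_j}$, and then $p_j\Vdash\tau<\xi_j$ by \eqref{bound}.
Therefore
\begin{equation}\label{zero}
\text{some common extension of $q_j$ and $p_j$ forces }
(\forall\zeta\in b_j)\ \dot c_\beta\{\xi_j,\zeta\}=0 .
\end{equation}

We now choose an increasing sequence of pairs $(q^n,p^n)$ for $n<\omega$,
beginning with $(q_j,p_j)$. We demand that $q^n\in\bbP_\beta\cap N_\eta$, that
$p^n\in\bbP_\beta\cap M$, that the two are compatible, and that they satisfy (G3).

Given $(q^n,p^n)$, let $t^n$ be the set of triples $(\beta',\bar v,\zeta)$ such
that $(\beta',\bar v)$ is a bracket of $p^n$ with start $<\eta$, and $\zeta$ is
the start of an upper bracket of $q^n$ at $\beta'$. Let $O^n$ be the set of
extensions of $q^n$ in $\bbP_\beta$ which settle every triple in $t^n$ and force
$(\forall\zeta\in b_j)\ \dot c_\beta\{\xi_j,\zeta\}=0$.

\emph{The set $O^n$ belongs to $N_\eta$.} Indeed, let
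$(\beta',\bar v,\zeta)\in t^n$. As $q^n\in N_\eta$, we have
$\beta',\zeta\in N_\eta$. By \eqref{index}, $\beta'\in\beta\cap f_\beta[\eta]$. So
by \eqref{guards}, the set $g(u_{j+1})\subseteq p\rest\beta\subseteq p^n$ has a
guard of height $\eta$ at $\beta'$. By (P3) for $p^n$, all heights in $\bar v$ are
therefore $<\eta$. Whether a condition settles the triple depends only on
$\beta'$, $\zeta$ and these heights, and all of them are in $N_\eta$. Since
$|t^n|<\mu$, we get $O^n\in N_\eta$.

\emph{The condition $p^n$ is compatible with a member of $O^n$.} Indeed, by (P5),
every common extension of $q^n$ and $p^n$ settles all triples in $t^n$. The demand
on $\dot c_\beta$ is met by \eqref{zero} if $n=0$. If $n>0$ it is already met by
$q^n$, which will have been chosen in $O^{n-1}$.

Apply \ref{tools}(3) to $O^n$, taking the name and the sequence in $N_\eta$. By
\eqref{bound}, $p^n$ forces the name to be $<\eta$. As $\eta\subseteq N_\eta$, we
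obtain $q^{n+1}\in O^n\cap N_\eta$ compatible with $p^n$. Now apply \ref{tools}(2)
to a common extension of $q^{n+1}$ and $p^n$. It gives
$p^{n+1}\in\bbP_\beta\cap M$ which is compatible with $q^{n+1}$, includes $p^n$,
and contains the brackets in $q^{n+1}\cap M$. This completes the recursion on $n$.

Let $q_{j+1}=\bigcup_nq^n$ and $p_{j+1}=\bigcup_np^n$. Then (a), (b) and
(G1)--(G3) hold. A task with start $<\eta$ would give an unsettled triple lying in
some $t^n$, but $q^{n+1}$ settles all these triples. So (c) holds. The coordinate
of any task lies in $N_\eta\cap M$, hence in $f_\alpha[\eta]$ by \eqref{index}.
Together with (a), (c) and $\eta>h$, this gives (G4). This completes the recursion
on $j$.

Put $q'=q\cup q_\ell$ and $p'=p\cup p_\ell$. These are conditions by
\ref{basic}(2). The set $q'\cup p'$ restricts to $q_\ell\cup p_\ell$ below
$\beta$, and agrees with $q\cup p$ at coordinates $\ge\beta$. So (G1)--(G3) hold.
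Also $q'\in N_{\xi_\ell}$. Consider a task of $(q',p')$, with coordinate $\beta'$
and start $\xi'$. We verify (G4) for it, and that $\xi'>\xi$.

\emph{Case 1: $\beta'<\beta$.} It is a task of $(q_\ell,p_\ell)$. By (c), and by
$(*)_3$ if $\ell$ is infinite, $\xi'\ge\xi_1>\xi$. By (G4) for $(q_\ell,p_\ell)$
we have $\xi'>h$, $\beta'\in f_\alpha[\xi']$ and $q_\ell\in N_{\xi'}$. As
$q\in N_\xi$, also $q'\in N_{\xi'}$.

\emph{Case 2: $\beta'\ge\beta$.} No brackets were added at $\beta'$, so it is a
task of $(q,p)$. Hence $\xi'\ge\xi$, $\xi'>h$ and $\beta'\in f_\alpha[\xi']$. It
remains to show that $\xi'>\xi_\ell$, which also gives $q'\in N_{\xi'}$.

If $\beta'=\beta$, then by (b) the task is not $(\beta,\bar u)$. By (P3) its
interval is disjoint from $[\xi,\xi_\ell]$, so $\xi'>\xi_\ell$.

If $\beta'>\beta$, then both are coordinates of upper brackets of $q$, so both lie
in $N_\xi\cap M$. By \eqref{index},
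$\beta\in f_{\beta'}[\xi]\subseteq f_{\beta'}[\xi']$. Applying \eqref{guards} and
(P3) to the first point of the task, we see that $p$ has a guard of height $\xi'$
at $\beta$. By (P3) again, $\xi'\notin[\xi,\xi_\ell]$, so $\xi'>\xi_\ell$.

This proves $(*)_4$.

\medskip\noindent
\underline{Stage D}: Removing all tasks.

Stage C may create new tasks, so we argue by induction on a bound for their
starts. We show for every $\rho\le\delta$:

\smallskip\noindent
$(*)_5$ \emph{Every $\gamma$-good pair has a $\gamma$-good extension with no task
of start $<\rho$.}

\smallskip
For $\rho=0$ there is nothing to do. For $\rho=\xi+1$, first remove the tasks of
start $<\xi$. If a task of start $\xi$ is left, apply $(*)_4$.

Suppose that $\rho$ is a limit ordinal with $\cf(\rho)<\mu$, and let
$\langle\rho_i:i<\cf(\rho)\rangle$ increase to $\rho$. Starting from the given
pair, build an increasing continuous sequence of $\gamma$-good pairs $(q_i,p_i)$
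for $i\le\cf(\rho)$, such that $(q_{i+1},p_{i+1})$ has no task of start $<\rho_i$.
By $(*)_3$ this is possible, and the last pair has no task of start $<\rho$.

Suppose finally that $\cf(\rho)\ge\mu$. Starting from the given pair, build an
increasing sequence of $\gamma$-good pairs $(q_n,p_n)$ for $n<\omega$ as follows.
Since $p_n$ has fewer than $\mu$ brackets, some $\rho_n<\rho$ is above all those
starts of brackets of $p_n$ which are $<\rho$. Choose $(q_{n+1},p_{n+1})$ with no
task of start $<\rho_n$, arranging that the $\rho_n$ are non-decreasing. As $\mu$
is uncountable, the union is $\gamma$-good by $(*)_3$. A task of the union with
start $<\rho$ would belong to some $p_n$, so its start would be $<\rho_n$. It
would also be a task of $(q_{k+1},p_{k+1})$ for some $k\ge n$, which is
impossible.

This proves $(*)_5$. Every task has start $<\delta$. So the case $\rho=\delta$,
together with $(*)_2$, gives $\boxplus_\gamma$, and the proof is complete.
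\end{proof}

It remains to see that the forcing adds long chains.

\begin{claim}\label{long}
Let $\alpha<\lambda^+$ and $p\in\bbP_\alpha$. Some extension of $p$ in
$\bbP_{\alpha+1}$ forces that the starts of the brackets at $\alpha$ in
$\bigcup G$ are unbounded in $\lambda$, where $G$ is the generic filter.
\end{claim}

\begin{proof}
Take $M\in\cM_{\alpha+1}$ with $p\in M$, and let $q=p\cup m_{\alpha+1}(M)$. At
$\alpha$ this condition has no brackets and just one guard, of height $\delta_M$.
For $\varepsilon<\lambda$ let $y_\varepsilon\subseteq H$ be a set of size
$<\lambda$ containing a witness for each $X$ such that $(\alpha,\varepsilon,X)$ is
a clause of $q$. Put
$\bar y=\langle y_\varepsilon:\varepsilon<\lambda\rangle\in H$.

Choose $K_j\in\cM_\alpha$ recursively for $j\le\ell_\alpha$, so that the
$\delta_{K_j}$ are strictly increasing and above $\delta_M$, and so that $K_j$
contains $\bar y$ and
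\[
r_j=(q\rest\alpha)\cup\bigcup_{i<j}m_\alpha(K_i).
\]
By \ref{master}(2) and \ref{basic}(3), $r_j\in\bbP_\alpha$ for all
$j\le\ell_\alpha+1$. Let $u_j=\pt_\alpha(K_j)$. If $\varepsilon<\delta_{K_j}$,
then $y_\varepsilon\subseteq K_j$. Hence the bracket $(\alpha,\bar u)$ obeys all
clauses of $q$, and so
\[
q'=q\cup r_{\ell_\alpha+1}\cup\{(\alpha,\bar u)\}\in\bbP_{\alpha+1}.
\]

The set of starts of the brackets at $\alpha$ in $\bigcup G$ has a name in $M$. By
Theorem \ref{generic}, $q'$ forces that if this set is bounded in $\lambda$, then
it is bounded below $\delta_M$. But $q'$ also forces that it contains
$\delta_{K_0}>\delta_M$. So $q'$ forces that it is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\bbP=\bbP_{\lambda^+}$ and let $G\subseteq\bbP$ be generic. By Claim
\ref{basic}, $\bbP$ is $({<}\mu)$-directed closed and satisfies the
$\lambda^+$-c.c. Hence every subset of $\lambda\times\lambda$ in $V[G]$, and every
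colouring of $[\lambda]^2$ by two colours, has a name in $H(\lambda^+)$ which is a
$\bbP_\alpha$-name for all large enough $\alpha<\lambda^+$. By Theorem
\ref{generic} and \ref{tools}(1), $\lambda$ therefore remains regular. The forcing
$\bbP_0$ is the Levy collapse of the ordinals below $\lambda$ to $\mu$, so
$\lambda=\mu^+$ in $V[G]$. No sequences of ordinals of length $<\mu$ are added and
$(\mu^{<\mu})^V<\lambda$, so $\mu^{<\mu}=\mu$ in $V[G]$.

Let $(\ell,\chi)$ be suitable, and let $c:[\lambda]^2\to2$ in $V[G]$ have no
$\chi$-cover. Choose a name $z$ for $c$ as above. By \ref{hyp}(4), Claim
\ref{long} and genericity, there is $\alpha$ such that:
\begin{itemize}
\item $z$ is a $\bbP_\alpha$-name and
$(z_\alpha,\ell_\alpha,\chi_\alpha)=(z,\ell,\chi)$;
\item $\bigcup G$ has $\lambda$ brackets at $\alpha$.
\end{itemize}
A $\chi$-cover for $c$ in $V[G\cap\bbP_\alpha]$ would be one in $V[G]$. So there
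is none, and $c$ is the value of $\dot c_\alpha$. By (P3) the brackets at $\alpha$
in $\bigcup G$ have pairwise disjoint intervals. List them in increasing order as
$(\alpha,\bar u^i)$ for $i<\lambda$. By (P5), the sequence
$\langle\hgt(u^i_j):i<\lambda,\ j<\ell\rangle$ is an $\ell$-chain for $c$.

Thus in $V[G]$, for each suitable pair $(\ell,\chi)$, every $c:[\lambda]^2\to2$
has a $\chi$-cover or an $\ell$-chain. By Observation \ref{kill}, the pair
$(1,\mu)$ gives part (1). If $\mu=\nu^+$, the pair $(\nu,2)$ gives part (2).
\end{proof}

\end{document}
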